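\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sharp gradient estimates for the insulated conductivity problem without convexity or separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the insulated conductivity problem for any number of inclusions in $\R^n$, which need not be convex and may overlap. The gradient may blow up as a parameter $\e$ tends to $0$ and the inclusions reach a position of contact. So far, sharp rates required disjoint inclusions with a convex or power-type gap. We find the exact rate for every nondegenerate configuration, and sharp pointwise estimates that also cover degenerate contacts. For real analytic, non-overlapping inclusions with an arbitrary contact set and connected complement, the bound $\e^{-1/2}$ can be improved by a power of $\e$ if and only if the two largest relative principal curvatures are comparable on that set. For randomly placed overlapping unit balls in $\R^3$, the local amplification of the field has a finite $q$-th moment if and only if $q<7$.
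\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary, and fix $\gamma\in(0,1)$. Let $f_1,\dots,f_L\in C^{2,\gamma}(\overline\Omega)$ be positive on $\partial\Omega$, with $\nabla f_i\neq0$ wherever $f_i=0$. For small $\e$, set
$$D_i^\e:=\{f_i+\e\le0\},\qquad U_\e:=\Omega\setminus(D_1^\e\cup\dots\cup D_L^\e).$$
The inclusions $D_i^\e$ shrink as $\e$ increases. They are not assumed to be convex or disjoint. If they are insulators, the voltage potential solves
\begin{equation}\label{main}
\begin{cases}
\Delta u=0&\text{in }U_\e,\\
\partial_\nu u=0&\text{on }\partial U_\e\cap\Omega,\\
u=\varphi&\text{on }\partial\Omega .
\end{cases}
\end{equation}
We put $u=0$ on components of $U_\e$ that do not reach $\partial\Omega$. The quantity of interest is the largest electric field,
$$G(\e):=\sup\big\{\|\nabla u\|_{L^\infty(U_\e)}:\ \|\varphi\|_{C^2(\partial\Omega)}\le1\big\}.$$

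Estimates of this kind go back to the study of damage in fiber composites by Babu\v{s}ka, Andersson, Smith and Levin \cite{BASL}. For disjoint inclusions of finite, nonzero conductivity, Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN} showed that the gradient stays bounded as the inclusions approach each other. This fails for insulators. For two disks at distance $\e$, Ammari et al.\ \cite{AKL,AKLLL} found the rate $\e^{-1/2}$. For strictly convex insulators in any dimension, Bao, Li and Yin \cite{BLY} proved
\begin{equation}\label{BLY}
G(\e)\le C\e^{-1/2}.
\end{equation}
Yun \cite{Y} obtained the smaller rate $\e^{(\sqrt2-2)/2}$ on the shortest segment between two balls in $\R^3$. Li and Yang \cite{LY} then proved, for two relatively strictly convex insulators and $n\ge3$, that
\begin{equation}\label{LY}
G(\e)\le C\e^{-1/2+\beta}\quad\text{for some }\beta>0.
\end{equation}
Weinkove \cite{W} gave explicit values of $\beta$ for balls when $n\ge4$.

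The optimal exponent was found by Dong, Li and Yang, first for balls \cite{DLY1} and then for strictly convex inclusions \cite{DLY2}. It is determined by a weighted eigenvalue problem on $\mathbb S^{n-2}$. Li and Zhao \cite{LZ} proved the endpoint estimate. For power-type gaps, flat boundaries and other proofs, see \cite{Z,Ma,Chen}. Surveys are given in \cite{Kang,DY}.

In these works the inclusions are disjoint and the gap is convex or has a prescribed profile. Nonconvex bodies, however, can touch along complicated sets. Moreover, in the standard model of a porous conductor the insulators overlap, and the narrowest passages are bounded by three of them \cite{HFS}. In this paper we treat both situations. We will see that \eqref{BLY} is attained when the conductor is pinched into two parts, and that this can happen in every dimension.

For open sets $U$ and $O$, a \emph{solution in $U\cap O$} is a bounded function $u\in H^1(U\cap O)$ such that $\int_{U\cap O}\nabla u\cdot\nabla\zeta=0$ for all $\zeta\in H^1(U\cap O)$ that vanish outside a compact subset of $O$. Our starting point is an estimate that needs only a one-sided curvature bound.

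\begin{theorem}\label{T1}
Let $\kappa>0$, let $F-\frac\kappa2|X|^2$ be concave in $B_r(P)$, and let $U=\{F>0\}$. If $F(P)\ge\kappa r^2$, then every solution in $U\cap B_r(P)$ satisfies
$$|\nabla u|\le\frac{C(n)}{r}\osc_{U\cap B_r(P)}u\qquad\text{in }U\cap B_{r/2}(P).$$
\end{theorem}

The theorem applies to $F=\min_if_i+\e$. It also applies when the insulator is the union of the closed unit balls centered on an arbitrary closed set $Z$, with $F=\frac12(\dist(\cdot,Z)^2-1)$ and $\kappa=1$.

We call $X_0$ a \emph{contact point} if $\min_if_i(X_0)=0$ and $0$ lies in the convex hull of the gradients $\nabla f_i(X_0)$ of those $f_i$ that vanish at $X_0$. By Theorem \ref{T1}, blow-up can occur only at contact points. Take $X_0=0$, and relabel the functions vanishing there as $f_0,\dots,f_j$. The contact is \emph{simple} if, up to a factor, their gradients satisfy exactly one linear relation
$$\sum_{i=0}^jt_i\nabla f_i(0)=0,\qquad t_i>0,\quad\sum_{i=0}^j t_i=1.$$
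This is automatic when $j=1$. Let $T$ be the orthogonal complement of these gradients, of dimension $d=n-j$, and let $x$ denote the orthogonal projection of $X$ onto $T$. Near $0$, the set $\{f_0=\dots=f_j\}$ is a graph over $T$. We write $h(x)$ for the common value of the $f_i$ on this graph, and define
$$H:=h+\e,\qquad \rho:=\sqrt H+|\nabla h|,\qquad Q(x):=\tfrac12\nabla^2h(0)[x,x]=\tfrac12\sum_it_i\nabla^2f_i(0)[x,x].$$
We shall see that $H(x)>0$ for $X\in U_\e$ near $0$. For two inclusions bounded by graphs, $2h$ is the difference of the graphs, as in \cite{LY}. In general, the relative curvature form $Q$ may be indefinite or degenerate.

Let $Q$ have rank $m$ and $k\ge1$ positive eigenvalues. Identify $(\ker Q)^\perp$ with $\R^m$, and set $\Sigma:=\{Q>0\}\cap\mathbb S^{m-1}$. Define $\lambda\ge0$ and $\alpha\ge0$ by
\begin{equation}\label{alpha}
\lambda:=\inf\Big\{\frac{\int_\Sigma Q^j|\nabla Y|^2}{\int_\Sigma Q^jY^2}:\ Y\not\equiv0,\ \int_\Sigma Q^jY=0\Big\},\qquad \alpha(\alpha+m+2j-2)=\lambda .
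\end{equation}
Then $\alpha<1$, and $\alpha=0$ if and only if $k=1$ (Lemma \ref{liouville}). Let $e_1,\dots,e_k$ be orthonormal eigenvectors for the positive eigenvalues. Our main result is the following.

\begin{theorem}\label{T2}
Let $0$ be a simple contact point with $k\ge1$. Let $\eta>0$ and $b\in(0,1]$, and let $R>0$ be sufficiently small. There are $r_0,C>0$ such that the following hold for $|\e|<r_0$.

\emph{(a)} Every solution in $U_\e\cap B_R$ with $|u|\le1$ satisfies
$$|\nabla u(X)|\le C\rho(x)^{\alpha-1-\eta},\qquad X\in U_\e\cap B_{r_0}.$$
One can take $\eta=0$ at all points where $|x|\le\rho(x)^b$, and everywhere if $k=1$.

\emph{(b)} Let $z\in T$ satisfy $|z|<r_0$, $H(z)>0$ and $|z|\le\rho(z)^b$. If $k=1$, assume also that $\partial_1h(z)=0$. Then there is a solution in $U_\e\cap B_R$ with $|u|\le1$ such that
$$|\nabla u(X)|\ge C^{-1}\rho(z)^{\alpha-1}\quad\text{at some $X$ with }|x-z|\le C\rho(z).$$

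\emph{(c)} If all contact points are simple and $U_0$ is connected, then $G(\e)\ge C^{-1}\e^{(\alpha-1)/2}$ for $0<\e<r_0$.
\end{theorem}

For $\e>0$, the point $z=0$ is always allowed in (b), and $\rho(0)=\sqrt\e$. The condition $|x|\le\rho(x)^b$ holds near $0$, for some $b$, whenever $|\nabla h|\ge c|x|^M$. This is the case if $Q$ is nondegenerate, or if $h$ is analytic and $0$ is an isolated critical point.

Simplicity together with nondegeneracy of $Q$ is the usual nondegeneracy condition in the Morse theory of $\min_if_i$ \cite{GR}. For such configurations we obtain the exact rate.

\begin{corollary}\label{C3}
Suppose that $U_0$ is connected and that every contact point is simple, with $Q$ nondegenerate. Let $\theta$ be the largest value of $(1-\alpha)/2$ over the contact points with $k\ge1$, and let $\theta=0$ if there is no such point. Then
$$C^{-1}\e^{-\theta}\le G(\e)\le C\e^{-\theta}\qquad\text{for small }\e>0.$$
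\end{corollary}

For $j=1$ and $Q$ positive definite, this is the rate of \cite{DLY1,DLY2,LZ}. At a simple contact of $j+1\le n$ balls, \eqref{alpha} becomes
$$\alpha(\alpha+n+j-2)=n-j-1.$$
In $\R^3$, a throat between three balls and a saddle contact of two bodies both give the rate $\e^{-1/2}$. Overlapping inclusions can even violate \eqref{BLY}. If $n=3$ and $h=x_1^2-x_2^{2M}$, then (a) and (b), applied at $z=(0,z_2)$ with $z_2^{2M}$ just below $\e$, give the local rate $\e^{-1+1/(2M)}$.

We next return to inclusions with disjoint interiors. Every contact point is then simple, with $j=1$ and $h\ge0$. The form $Q$ is a positive multiple of the sum of the two second fundamental forms. Let $\mu_1\ge\mu_2\ge\dots\ge0$ be the eigenvalues of this sum, with $\mu_2:=0$ if $n=2$. The following theorem decides when \eqref{BLY} is sharp and when \eqref{LY} holds.

\begin{theorem}\label{T4}
Suppose that the $D_i^0$ have disjoint interiors and that $U_0$ is connected. Let $\cK\ne\emptyset$ be the set of contact points, and let $\e\to0^+$.

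\emph{(a)} If $\mu_1>0=\mu_2$ at some point of $\cK$, then $C^{-1}\e^{-1/2}\le G(\e)\le C\e^{-1/2}$. Otherwise $G(\e)=o(\e^{-1/2})$.

\emph{(b)} If $\mu_1>0$ on $\cK$, then $G(\e)=\e^{-\theta+o(1)}$, where $\theta=\sup_{\cK}(1-\alpha)/2$.

\emph{(c)} Let the $f_i$ be real analytic. Then \eqref{LY} holds if and only if there is $c>0$ such that $\mu_2\ge c\mu_1$ on $\cK$.
\end{theorem}

In $\R^3$, the condition in (c) only says that no contact point has rank one. Indeed, points of rank two are isolated in the compact analytic set $\cK$, so there are finitely many of them. In $\R^4$ the condition is stronger, as the gap $h=x_1^4+x_2^4+x_1^2x_3^2+x_2^2x_3^4$ shows.

Our last result concerns the ``Swiss cheese'' model of \cite{HFS}. Let $Z$ be a stationary Poisson process in $\R^3$ of any positive intensity, and let $U$ be the complement of the closed unit balls centered on $Z$. For $X\in U$, define the amplification factor
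$$\cG(X):=\sup\{|\nabla u(X)|:\ u\text{ is a solution in }U\cap B_{1/4}(X),\ |u|\le1\},$$
and put $\cG=0$ outside $U$.

\begin{theorem}\label{T5}
For $q>0$, we have $\E\,\cG(0)^q<\infty$ if and only if $q<7$.
\end{theorem}

\begin{remark}
We do not determine the exact exponent at degenerate contacts with $k=0$, and Theorem \ref{T2} does not cover non-simple contacts. When $k\ge2$ and the contact set is not discrete, the upper and lower bounds may differ by a factor $\e^{-o(1)}$. In Theorem \ref{T4}, connectedness of $U_0$ is used only for the lower bounds.
\end{remark}

Several ideas come from earlier work. Theorem \ref{T1} uses Bernstein's method, which was brought to this problem in \cite{W}; see also \cite{DYZ}. The new point is to center the cutoff at a point where $F$ is large. The role of connectedness was recognized in \cite{LY}, and the averaging across the gap and the weighted equation come from \cite{DLY1,DLY2}. Our decay estimate is a scaling argument in the style of Simon \cite{S}. To carry it out, we prove a Poincar\'e inequality that is uniform in the geometry, and an approximate conservation law that gives both the endpoint upper bound and the lower bound without symmetry.

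Section 2 contains the proof of Theorem \ref{T1} and the regularity lemmas. Theorem \ref{T2} and Corollary \ref{C3} are proved in Section 3, Theorem \ref{T4} in Section 4, and Theorem \ref{T5} in Section 5.

\section{Regularity lemmas}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $P=0$ and $r=\kappa=1$. Mollifying the concave function $F-|X|^2/2$ gives smooth functions $F_s\le F$ on $\overline B_{7/8}$, with $\nabla^2F_s\le I$ and $F_s\to F$ uniformly. For small $s$, at every zero $X$ of $F_s$ we have
$$-X\cdot\nabla F_s(X)\ge F_s(0)-\tfrac12|X|^2\ge\tfrac12 .$$
Thus $V_s:=\{F_s>0\}\cap B_{7/8}$ has smooth boundary inside $B_{7/8}$, and its outer normal satisfies $X\cdot\nu\ge1/(2|\nabla F_s|)$.

Let $v=v_s$ minimize the Dirichlet integral on $V_s$ among the functions equal to $u$ outside $B_{4/5}$. By truncation, we can take $|v|\le\|u\|_\infty$. In $B_{4/5}$, the function $v$ is harmonic, smooth up to $\partial V_s$, and satisfies $\nabla v\cdot\nabla F_s=0$ on $\partial V_s$. Differentiating this identity in the tangential direction $\nabla v$ gives
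$$\partial_\nu|\nabla v|^2=\frac{2\nabla^2F_s[\nabla v,\nabla v]}{|\nabla F_s|}\le\frac{2|\nabla v|^2}{|\nabla F_s|}.$$
Put $\chi=\frac9{16}-|X|^2$ and $W=\chi^2|\nabla v|^2+C_nv^2$. For $C_n$ large, $W$ is subharmonic in $V_s\cap B_{3/4}$, by the usual Bernstein computation. On $\partial V_s\cap B_{3/4}$,
$$\partial_\nu W\le\frac{2\chi(\chi-1)|\nabla v|^2}{|\nabla F_s|}\le0.$$
On a component of $V_s\cap B_{3/4}$ that reaches $\partial B_{3/4}$, the maximum principle gives $W\le C_n\|u\|_\infty^2$. On any other component, $v$ is constant. Hence $|\nabla v_s|\le C\|u\|_\infty$ in $V_s\cap B_{1/2}$.

Let $v_0$ be a local weak limit of $v_s$ as $s\to0$. It equals $u$ outside $B_{4/5}$, and its energy on $U\cap B_{7/8}$ is at most that of $u$. Testing the equation of $u$ with $v_0-u$ shows that $\nabla v_0=\nabla u$. Since we may subtract a constant from $u$, the theorem follows.
\end{proof}

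From here through Section 4, the origin is a simple contact point, and $\e$, $z$ and all radii are small. Constants do not depend on $\e$, $z$ or the solution.

\begin{lemma}\label{normal}
Near $0$ there is a bi-Lipschitz change of variables $X\mapsto(x,y)\in T\times T^\perp$, independent of $\e$ and with differential $I+O(|X|)$, in which
$$\min_if_i+\e=F(x,y):=H(x)-\sigma(y).$$
Here $\sigma$ is convex, positively homogeneous of degree one, and positive for $y\neq0$.
\end{lemma}

\begin{proof}
Let $\ell_i(X)=\nabla f_i(0)\cdot X$, $\bar f=\sum t_if_i$ and $\sigma=\max_i(-\ell_i)$. The map $(\ell_0,\dots,\ell_j)$ is an isomorphism from $T^\perp$ onto $\{s:\sum t_is_i=0\}$. Hence $\sigma>0$ on $T^\perp\setminus\{0\}$, and the equations $\ell_i(w)=f_i(X)-\bar f(X)$ determine $w\in T^\perp$.

Since $\nabla\bar f(0)=0$, the map $X\mapsto(x,w)$ is a $C^{2,\gamma}$ diffeomorphism with differential $I$ at $0$. In these variables $\min_i f_i=\bar f(x,w)-\sigma(w)$ and $h(x)=\bar f(x,0)$. Set
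$$y=w-\frac{w}{\sigma(w)}\big(\bar f(x,w)-\bar f(x,0)\big).$$
The second term has gradient $O(|X|)$, and $\sigma(y)=\sigma(w)-\bar f(x,w)+h(x)$.
\end{proof}

In the new variables, $U_\e$ becomes $\cM:=\{\sigma(y)<H(x)\}$. Solutions become weak solutions of $\dv(A\nabla u)=0$ with zero conormal derivative, where $A$ is symmetric and $|A-I|\le C|(x,y)|$. We write
$$\cC_r(z):=\{(x,y)\in\cM:|x-z|<r\},\qquad \cM_r(X):=\cM\cap B_r(X),\qquad N:=d+2j .$$
If $r\ge\rho(z)$, then $|y|\le Cr^2$ on $\cC_r(z)$. Therefore $\cM_r((z,0))\subset\cC_r(z)\subset\cM_{2r}((z,0))$.

\begin{lemma}\label{lip}
Let $H(z)>0$ and $\rho=\rho(z)$. A solution in $\cC_\rho(z)$ satisfies $|\nabla u(X)|\le C\rho^{-1}\osc_{\cC_\rho(z)}u$ at all points $X\in U_\e$ with $x=z$.
\end{lemma}

\begin{proof}
Let $t=c\rho$ with $c$ small. There is $z_1$ with $|z_1-z|\le t$ and $H(z_1)\ge t\rho/4$. Indeed, take $z_1=z$ if $\sqrt{H(z)}\ge\rho/2$, and $z_1=z+t\nabla h(z)/|\nabla h(z)|$ otherwise. Apply Theorem \ref{T1} in the original variables, with $r=8t$ and with $P$ the point of coordinates $(z_1,0)$. For $c$ small, $F(P)\ge\kappa r^2$ and $U_\e\cap B_r(P)\subset\cC_\rho(z)$. The points above $z$ lie within $2(t+C\rho^2)<r/2$ of $P$.
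\end{proof}

We shall use the De Giorgi--Nash--Moser theorem in the following form. Suppose that, for all $X\in\cM_R(X_0)$, $s\le R$ and $v\in H^1(\cM_{Ks}(X))$,
\begin{equation}\label{PI}
|\cM_{2s}(X)|\le K|\cM_s(X)|,\qquad \inf_{c\in\R}\int_{\cM_s(X)}|v-c|\le Ks\int_{\cM_{Ks}(X)}|\nabla v| .
\end{equation}
Then solutions in $\cM_R(X_0)$ satisfy
\begin{equation}\label{holder}
\osc_{\cM_s(X_0)}u\le C(s/R)^{\beta_0}\osc_{\cM_R(X_0)}u,\qquad s\le R,
\end{equation}
where $C$ and $\beta_0\in(0,1)$ depend only on $n$, $K$ and the ellipticity. This holds because \eqref{PI} implies a Sobolev--Poincar\'e inequality \cite{HK}, after which De Giorgi's iteration applies; see \cite{KS}.

\begin{lemma}\label{hol}
Let $X_0=(x_0,y_0)\in\cM$ and $\kappa>0$, and suppose $\nabla^2H\le\kappa I$ in $B_R(x_0)$. Assume one of the following:

\emph{(i)} $F(X_0)\ge\kappa R^2$;

\emph{(ii)} there is a two-dimensional subspace $\Pi\subset T$ on which $\nabla^2H\ge c_0\kappa I$ throughout $B_R(x_0)$.

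\noindent Then \eqref{holder} holds, with constants depending only on $n$ and $c_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a convexifying map.} The function $F-\frac\kappa2|X|^2$ is concave. Suppose $F(P)\ge\kappa r^2$, and move $P$ to the origin. On $B_r$ we can write
$$F=\inf_i\big(\tfrac\kappa2|X|^2+a_i\cdot X+b_i\big),\qquad b_i\ge\kappa r^2.$$
The map $Y=X/(1+|X|^2/r^2)$ sends $B_{r/2}$ onto a ball. It is $1$-Lipschitz there, and its inverse is $3$-Lipschitz. A direct computation gives
$$\frac{F}{1+|X|^2/r^2}=\inf_i\Big[a_i\cdot Y+b_i-\tfrac12\big(b_i-\tfrac12\kappa r^2\big)\Big(1-\sqrt{1-4|Y|^2/r^2}\Big)\Big],$$
which is concave in $Y$. So the image of $\cM_{r/2}(P)$ is convex.

Convex sets satisfy the doubling and Poincar\'e inequalities with dimensional constants. Hence \eqref{PI} holds at $(X,s)$ whenever $X\in\cM$ and $B_{3s}(X)\subset B_{r/2}(P)$, with the gradient integrated over $\cM_{3s}(X)$. This proves the lemma in case (i). Taking $r=10s$, we also obtain:
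\begin{equation}\label{good}
\text{\eqref{PI} holds at $(X,s)$ if }F(P)\ge100\kappa s^2\text{ for some }P\in\overline B_{2s}(X).
\end{equation}

\emph{Step 2: case \emph{(ii)}.} We verify \eqref{PI} for $X\in\cM_{R/2}(X_0)$ and $s\le R/C$. Write the component of $\nabla F(X)$ in $\Pi$ as $pe$, with $p\ge0$ and $e\in\Pi$ a unit vector. For $\xi\in\Pi$,
$$F(X+\xi)\ge p\,e\cdot\xi+\tfrac12c_0\kappa|\xi|^2.$$
If $p\ge100\kappa s$, then \eqref{good} applies with $P=X+se$.

Suppose $p<100\kappa s$. Fix $\Lambda=\Lambda(c_0)$ so large that $F\ge400\kappa s^2$ on the circle $\{X+\xi:\xi\in\Pi,\ |\xi|=\Lambda s\}$. On the segment from $X+\frac s2e$ to $X+\Lambda se$, we have $F\ge c_0\kappa s^2/8$. By \eqref{good}, the inequalities \eqref{PI} hold at all radii up to $2s$ on the circle, and at all radii up to $cs$ on the segment.

Cover the circle and the segment by a chain of boundedly many balls of radius $cs$, with consecutive centers at most $cs/2$ apart. The intersections of these balls with $\cM$ have comparable measures, and the first lies in $\cM_s(X)$. Put $P_\pm=X\pm\Lambda se$. Summing along the chain, we find a single constant $c_v$ such that
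\begin{equation}\label{chain}
|\cM_{2s}(P_\pm)|\le C|\cM_s(X)|,\qquad\int_{\cM_{2s}(P_\pm)}|v-c_v|\le Cs\int_{\cM_{Cs}(X)}|\nabla v| .
\end{equation}

Now split $\cM_{2s}(X)$ into two sets $E_\pm$ on which $\pm\partial_eH\ge0$. Since $H$ is convex in the direction $e$, the translates $E_\pm\pm te$, $0\le t\le\Lambda s$, stay in $\cM$. The last translate lies in $\cM_{2s}(P_\pm)$. Translation preserves measure, so \eqref{chain} gives the doubling inequality. It also gives the Poincar\'e inequality, because
\begin{equation*}
\int_{E_\pm}|v-v(\cdot\pm\Lambda se)|\le\Lambda s\int_{\cM_{Cs}(X)}|\nabla v| .\qedhere
\end{equation*}
\end{proof}

When $k\ge1$, we have $\partial_{11}H\ge2c>0$ near the origin. Thus the same translation is available in the direction $e_1$:
\begin{equation}\label{move}
F(X\pm te_1)\ge F(X)+ct^2\qquad\text{if }\pm\partial_1H(x)\ge0,\quad t\ge0.
\end{equation}

\begin{lemma}\label{bdd}
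Let $k\ge1$. If $v\in H^1$ vanishes outside $\cC_r(z)$, then $\|v\|_{L^2}\le Cr\|\nabla v\|_{L^2}$. Every solution in $\cC_r(0)$ satisfies $\sup_{\cC_{r/2}(0)}|u|\le C_r\|u\|_{L^2(\cC_r(0))}$.
\end{lemma}

\begin{proof}
The first assertion follows by integrating along the segments in \eqref{move}, with $t=2r$. The same argument works in $L^1$.

For the second, let $v$ vanish outside $\cC_r(0)$, and put $s=(C_1|\{v\ne0\}|)^{1/N}$. We claim that $\|v\|_{L^1}\le Cs\|\nabla v\|_{L^1}$ if $C_1$ is large. We may assume that $s$ is small. Let $\kappa$ bound $|\nabla^2H|$. By \eqref{move} with $t=Cs$, it is enough to bound the integral of $|v|$ over $\{F\ge100\kappa s^2\}$.

If $P=(x,y)$ lies in this set, then $\cM_s(P)$ contains all $(x+\xi,y+\xi')$ with $|\xi|<s/2$, $\xi\cdot\nabla H(x)\ge0$ and $|\xi'|<cs^2$. So $|\cM_s(P)|\ge cs^N$, and $v$ vanishes on at least half of $\cM_s(P)$. By \eqref{good},
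$$\int_{\cM_s(P)}|v|\le Cs\int_{\cM_{3s}(P)}|\nabla v|.$$
A covering with bounded overlap proves the claim. Applied to $v^2$, it gives the Faber--Krahn inequality $\|v\|_{L^2}\le C|\{v\neq0\}|^{1/N}\|\nabla v\|_{L^2}$. Local boundedness now follows by De Giorgi's iteration.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We first study the limiting equation
\begin{equation}\label{limit}
\dv(Q^j\nabla v)=0\qquad\text{in }\Gamma:=\{Q>0\}\subset T .
\end{equation}
We then show that certain moments of $u$ are almost independent of the scale. This yields the decay of the oscillation, as well as the lower bounds.

Let $x'\in\R^m$ be the component of $x$ orthogonal to $\ker Q$. The set $\overline\Sigma$ is a compact smooth manifold, and $Q$ vanishes simply on its boundary, which may be empty. So the weighted eigenvalue problem in \eqref{alpha} has discrete spectrum. If $Y_i$ is an eigenfunction with eigenvalue $\alpha_i(\alpha_i+m+2j-2)$, $\alpha_i\ge0$, then $|x'|^{\alpha_i}Y_i(x'/|x'|)$ solves \eqref{limit}.

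By \cite[Theorem 1.1]{TTV}, finite-energy solutions of \eqref{limit} are smooth up to any part of the boundary where $\nabla Q\neq0$. Hence $Y_i\in C^\infty(\overline\Sigma)$. Let $\mathcal E$ be the space of functions $\Phi=|x'|^\alpha Y(x'/|x'|)$, where $Y$ is an eigenfunction for $\lambda$ with $\int_\Sigma Q^jY=0$. We extend each such $Y$ smoothly to $\mathbb S^{m-1}$, so that $\Phi$ is defined whenever $x'\neq0$.

\begin{lemma}\label{liouville}
We have $\alpha<1$, and $\alpha=0$ if and only if $k=1$. Let $k\ge2$, and let $v$ be a classical solution of \eqref{limit} with $|v|\le C(1+|x|)^\beta$, where $0<\beta\le\alpha$. Then $v\in\R+\mathcal E$, and $v$ is constant if $\beta<\alpha$.
\end{lemma}

\begin{proof}
The set $\Sigma$ is connected if $k\ge2$, and has two components if $k=1$. The coordinate functions on the sphere have weighted mean zero. Using them as test functions and summing gives $\lambda\le m-1$. This proves the first statement.

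Let $\chi_s$ be the function $\log(Q/s^2)/\log(1/s)$, truncated to $[0,1]$. By the coarea formula, $\int_{B_R\cap\Gamma}Q^j|\nabla\chi_s|^2\le C_R/|\log s|$. With these cutoffs we see that $v$ satisfies the Caccioppoli inequality up to $\partial\Gamma$. Likewise, \eqref{limit} can be tested against every bounded finite-energy function of bounded support.

Let $e\in\ker Q$, and put $w=v(\cdot+e)-v$. The Caccioppoli inequality gives $\int_{B_R\cap\Gamma}Q^jw^2\le CR^{N-2+2\beta}$ for large $R$. Testing the equation for $w$ with $w$ times a radial function shows that
$$I(R):=\int_{\Gamma\cap\mathbb S^{d-1}}Q(\xi)^jw(R\xi)^2\,d\xi$$
is nondecreasing. Since $\beta<1$, we get $I\equiv0$. Thus $v$ depends only on $x'$.

The coefficient $a_i(r)=\int_\Sigma Q^jv(r\,\cdot)Y_i$ solves an Euler equation with exponents $\alpha_i$ and $2-m-2j-\alpha_i<0$. It is bounded near $0$, so $a_i=c_ir^{\alpha_i}$. The growth bound forces $c_i=0$ when $\alpha_i>\beta$.
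\end{proof}

Fix $z$ with $H(z)>0$, and write $\rho=\rho(z)$ and $\omega(r)=\osc_{\cC_r(z)}u$. For $r\ge\rho$, we \emph{rescale at scale $r$} by replacing $(x,y)$ with $(z+rx,ry)$. The domain becomes $\{\sigma(y)<rH_r(x)\}$, where $H_r(x)=r^{-2}H(z+rx)$. We give it the measure
$$d\mu=\frac{dx\,dy}{r^j|\{\sigma<1\}|},$$
whose projection onto $T$ is $(H_r)_+^j\,dx$. Let $\bar w(x)$ be the average of $w$ over the fiber above $x$. It is the average of $w(x,rH_r(x)\xi)$ over $\{\sigma(\xi)<1\}$. Hence, on bounded sets,
\begin{equation}\label{avg}
|\nabla\bar w-\overline{\nabla_xw}|\le Cr\,\overline{|\nabla w|}.
\end{equation}
If in addition $|z|\le\rho^b$, then on bounded sets
\begin{equation}\label{delta}
\|H_r-Q\|_{C^2}+|A-I|+r\le C\delta(r),\qquad\delta(r):=r^{b\gamma}+\rho/r .
\end{equation}

For a radial function $\zeta$ on $T$, put $\Delta_*\zeta=\zeta''+(N+2\alpha-1)\zeta'/|x|$. Let $\chi_0$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

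\begin{lemma}\label{green}
Let $|z|\le\rho^b$, and rescale at scale $r$. Let $\delta(r)\le\delta\le2$, $\tau=\delta^{1/3}$ and $\chi=\chi_0(|x'|/\tau)$. Let $\Phi\in\mathcal E$, let $\zeta$ be smooth and radial, and let $w\in H^1$ be bounded. If $\zeta$ or $w$ vanishes for $|x|\ge1$, then
$$\Big|\int A\nabla w\cdot\nabla(\chi\zeta\Phi)\,d\mu+\int w\,\Phi\,\Delta_*\zeta\,d\mu\Big|\le C\delta^{1/6}\big(\|w\|_{L^\infty}+\|\nabla w\|_{L^2(\mu)}\big).$$
The norms are taken over $\{|x|<1\}$, and $C$ may depend on $\Phi$ and $\zeta$.
\end{lemma}

\begin{proof}
Put $g=\zeta\Phi$, so that $|\nabla^ig|\le C|x'|^{-i}$ for $i\le2$. By \eqref{delta}, $H_r\le C(|x'|^2+\tau^2)$. Hence the strip $\{|x'|\le2\tau\}$ has $\mu$-measure at most $C\tau^{m+2j}\le C\tau^3$, and
$$\|g\nabla\chi\|_{L^2(\mu)}\le C\tau^{1/2},\qquad\|\nabla(\chi g)\|_{L^2(\mu)}\le C.$$
By \eqref{avg} and \eqref{delta}, the first integral in the lemma equals, up to the allowed error,
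$$\int_{\{H_r>0\}}\chi H_r^j\,\nabla\bar w\cdot\nabla g\,dx=-\int_{\{H_r>0\}}\bar w\,\chi\dv(H_r^j\nabla g)\,dx+O(\tau)\|w\|_{L^\infty}.$$
There is no boundary term on $\{H_r=0\}$. Indeed, a cutoff between the levels $H_r=s$ and $H_r=2s$ contributes $O(|\{0<H_r<2s\}|)$, which tends to $0$ with $s$.

Euler's identity for $Q$ and $\Phi$ gives, wherever $x'\ne0$,
$$Q\Delta g+j\nabla Q\cdot\nabla g=Q\,\Phi\,\Delta_*\zeta+\zeta E,\qquad E:=Q\Delta\Phi+j\nabla Q\cdot\nabla\Phi .$$
The function $E$ is smooth and homogeneous of degree $\alpha$ in $x'$, and it vanishes where $Q\ge0$. Hence $|E|\le CQ_-|x'|^{\alpha-2}$. On $\{H_r>0\}$ we have $Q_-\le C\delta$. Therefore, on $\{H_r>0,\ |x'|\ge\tau\}$,
$$\dv(H_r^j\nabla g)=H_r^{j-1}(H_r\Delta g+j\nabla H_r\cdot\nabla g)=H_r^j\,\Phi\,\Delta_*\zeta+O(\delta\tau^{-2}).$$
Here $\delta\tau^{-2}=\delta^{1/3}$. Finally, removing the factor $\chi$ costs $O(\tau^3)\|w\|_{L^\infty}$.
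\end{proof}

Fix a nonzero radial function $\psi\ge0$ in $C_c^\infty(B_1\setminus\{0\})$. For $\Phi\in\mathcal E$, define the moment
$$M(r):=r^{-\alpha}\int\big(u-u(z,0)\big)\,\Phi\,\psi\,d\mu,$$
where the integral is computed after rescaling at scale $r$. Clearly $|M(r)|\le Cr^{-\alpha}\omega(r)$. In the same variables, $M(r/2)$ is obtained by replacing $\psi$ with $\tilde\psi=2^{N+2\alpha}\psi(2\,\cdot)$.

The functions $\psi$ and $\tilde\psi$ have the same integral against $s^{N+2\alpha-1}ds$, where $s=|x|$. So there is a radial $\zeta\in C_c^\infty(B_1)$, constant near $0$, with $\Delta_*\zeta=\psi-\tilde\psi$. Apply Lemma \ref{green} with $w=u-u(z,0)$. The first integral vanishes because $u$ is a solution. With the Caccioppoli inequality, we obtain
\begin{equation}\label{moment}
|M(r)-M(r/2)|\le C\delta(r)^{1/6}r^{-\alpha}\omega(2r)\qquad\text{if }|z|\le\rho^b.
\end{equation}
Moreover, over any dyadic sequence of radii,
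\begin{equation}\label{sum}
\sum_{K\rho\le r\le R}\delta(r)^{1/6}\le C\big(R^{b\gamma/6}+K^{-1/6}\big).
\end{equation}

\begin{lemma}\label{decay}
Let $0\le\beta\le\alpha$. There are $R_0,C>0$ with the following property. Suppose that $|z|,|\e|\le R_0$ and $H(z)>0$. If $\beta=\alpha>0$, suppose also that $|z|\le\rho^b$. Then every solution in $\cC_R(z)$ satisfies
$$\omega(r)\le C(r/R)^\beta\omega(R),\qquad\rho\le r\le R\le R_0 .$$
\end{lemma}

\begin{proof}
We may assume $\beta>0$, so that $k\ge2$. Since $\omega$ is nondecreasing, it suffices to prove the estimate for $r\ge K\rho$, for some $K$. If this fails, there are $z_l,\e_l,R_l\to0$ and solutions $u_l$ such that
$$\Theta_l:=\sup_{l\rho_l\le r\le R_l}r^{-\beta}\omega_l(r)>l\,R_l^{-\beta}\omega_l(R_l).$$
Choose $r_l$ in this range with $r_l^{-\beta}\omega_l(r_l)\ge\Theta_l/2$. Then $R_l/r_l\to\infty$ and $\rho_l/r_l\to0$. In particular, $H_{r_l}\to Q$ in $C^2_{\rm loc}$.

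Let $v_l$ be the function $(u_l-u_l(z_l,0))/(\Theta_lr_l^\beta)$, rescaled at scale $r_l$. It satisfies $|v_l|\le s^\beta$ on $\{|x|<s\}$ for $1\le s\le R_l/r_l$. Its oscillation on $\{|x|<1\}$ is at least $1/2$. By Lemma \ref{hol}(ii), the $v_l$ are uniformly H\"older continuous on bounded sets. Extend them to $\R^n$ with local H\"older bounds, and pass to a locally uniformly convergent subsequence. The fibers shrink to points, and $\{Q\ge0\}=\overline\Gamma$. So the limit is a nonconstant continuous function $v$ on $\overline\Gamma$, with $|v|\le(1+|x|)^\beta$.

The Caccioppoli inequality bounds $\nabla v_l$ in $L^2_{\rm loc}(\mu)$. Test the equation with $\zeta(x)\in C_c^\infty(\Gamma)$, and use \eqref{avg} and $A\to I$. This gives $\int H_{r_l}^j\nabla\bar v_l\cdot\nabla\zeta\to0$, so $v$ solves \eqref{limit}. If $\beta<\alpha$, this contradicts Lemma \ref{liouville}.

If $\beta=\alpha$, then $v=c+\Phi$ for some nonzero $\Phi\in\mathcal E$. Consider the moments $M_l$ of $u_l$ with respect to this $\Phi$. Since $\Phi$ has weighted mean zero on spheres,
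$$\frac{M_l(r_l)}{\Theta_l}\to\int_\Gamma Q^j\Phi^2\psi\,dx>0 .$$
On the other hand, choose $i$ with $2^ir_l\in(R_l/4,R_l/2]$. Then $|M_l(2^ir_l)|\le C\Theta_l/l$. By \eqref{moment} and \eqref{sum},
$$|M_l(r_l)|\le C\Theta_l\big(l^{-1}+R_l^{b\gamma/6}+l^{-1/6}\big)=o(\Theta_l).$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (a) follows from Lemmas \ref{lip} and \ref{decay}, with $z=x$ and $r=\rho(x)$.

\medskip
\emph{Proof of} (b). Fix $\Phi\in\mathcal E\setminus\{0\}$. Let $R$ be small, and let $\rho\le R^{1+b\gamma}$, so that $\delta(R)\le\delta:=2R^{b\gamma}$. Rescale at scale $R$, and let $\chi$ be as in Lemma \ref{green}. Let $u=\chi\Phi+g$ minimize the energy among the functions equal to $\chi\Phi$ for $|x|\ge1$. It exists by Lemma \ref{bdd}, and $|u|\le C$ by truncation. Lemma \ref{green} with $\zeta\equiv1$ gives
$$\int A\nabla g\cdot\nabla g\,d\mu=-\int A\nabla g\cdot\nabla(\chi\Phi)\,d\mu\le C\delta^{1/6}\big(1+\|\nabla g\|_{L^2(\mu)}\big).$$
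By Lemma \ref{bdd}, it follows that $\|g\|_{L^2(\mu)}\le C\delta^{1/12}$. Since $\Phi$ has weighted mean zero,
$$R^\alpha M(R/2)=2c_1+o(1)\quad\text{as }R\to0,\qquad 2c_1:=\int_\Gamma Q^j\Phi^2\tilde\psi\,dx>0.$$

Lemma \ref{decay} gives $\omega(r)\le C(r/R)^\alpha$ for $\rho\le r\le R$. So \eqref{moment} and \eqref{sum} imply
$$R^\alpha M(r)\ge2c_1-o(1)-C\big(R^{b\gamma/6}+K^{-1/6}\big)$$
for all $r=2^{-i}R\ge K\rho$ with $i\ge1$. Here $C$ is independent of $R$ and $K$. For $R$ small and $K$ large, the right-hand side is at least $c_1$. Fix such $R$ and $K$. When $\rho$ is small, we conclude that
\begin{equation}\label{lower}
\omega(r)\ge c\rho^\alpha\qquad\text{for }r=2K\rho .
\end{equation}

It remains to join any two points of $\cC_r(z)$ by a path in $\cC_{Cr}(z)$ of length at most $Cr$. Rescale at scale $r$, and fix $\Lambda\ge2$ such that $Q\ge1$ on $\overline B_1(\pm\Lambda e_1)$. We may assume that $\delta(r)$ is small. From $(x,y)$ with $|x|\le1$, move along the fiber to $(x,0)$. Then move by $\pm\Lambda e_1$ as in \eqref{move}, and then straight to $(\pm\Lambda e_1,0)$.

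If $k\ge2$, the two points $(\pm\Lambda e_1,0)$ are joined by a half circle in the plane of $e_1$ and $e_2$. If $k=1$, they are joined by a segment, on which $H\ge H(z)>0$ because $\partial_1h(z)=0$. Thus \eqref{lower} gives a point of $\cC_{C\rho}(z)$ where $|\nabla u|\ge c\rho^{\alpha-1}$. Since $U_\e\cap B_{R/2}\subset\cC_R(z)$ for small $z$, this proves (b) after normalizing $u$ and renaming $R$.

\medskip
\emph{Proof of} (c). We approximate the local solutions from (b) by global ones, using the duality argument of Lax \cite{Lax}. All cylinders below are centered at $z=0$.

\emph{Step 1: the problem at $\e=0$.} Let $\mathcal W$ be the Hilbert space of functions $g\in H^1_{\rm loc}(U_0)$ with $\nabla g\in L^2(U_0)$ and zero trace on $\partial\Omega$. The translation \eqref{move} carries $\cC_R$ into a compact subset of the connected set $U_0$. Hence the restriction map $\mathcal W\to L^2(\cC_R)$ is bounded.

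We claim that $C_c^\infty(\Omega)$ is dense in $\mathcal W$. By truncation, it is enough to approximate bounded functions. In the coordinates at any contact point, $p=(h+|\nabla h|^2)^{1/2}$ has bounded gradient on $\{h>0\}$ and vanishes at the nearby contact points. A cutoff between the levels $p=s$ and $p=2s$ has energy at most
$$Cs^{-2}\int_{\{h>0,\ p<2s\}}h^j\,dx\le C|\{h>0,\ p<2s\}|\to0\qquad\text{as }s\to0.$$
So we may assume that the function vanishes near the contact set. Away from that set, $U_0$ is a Lipschitz domain, and the claim follows.

For smooth $\varphi$, let $u_\e^\varphi$ solve \eqref{main}. For $\e=0$, this means the unique finite-energy solution with test space $\mathcal W$. For $\e>0$, the $u_\e^\varphi$ are bounded in $L^\infty$ and in energy. Also $U_0\subset U_\e$ and $|U_\e\setminus U_0|\to0$. By the claim, $u_\e^\varphi\to u_0^\varphi$ in $L^2(U_0)$.

Let $w_\e$ be the solutions constructed in (b) for $z=0$, and take any sequence $\e\to0^+$. In the same way, a subsequence of $w_\e$ converges in $L^2$ to a solution $w$ in $\cC_R$ of the problem with $\e=0$.

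\emph{Step 2: approximation of $w$.} Let $\e=0$, and fix $R'>0$ much smaller than $R$. The paths in the proof of (b) join every point with $|x|=R'$ to one of the points $(\pm\Lambda R'e_1,0)$. They stay in $\{|x|\ge R'/2\}$, because $\partial_1h$ has the sign of $x_1$ when $|x_1|\ge R'/2$. These two points are joined to $\partial\Omega$ by two fixed paths in $U_0$, which avoid $\overline{\cC_r}$ for some $r<R'/2$. It follows that every point of $U_0\setminus\cC_{R'}$ can be joined to $\partial\Omega$ within $U_0\setminus\overline{\cC_r}$.

Suppose that $\phi\in L^2(\cC_r)$ is orthogonal to every $u_0^\varphi$. Let $g\in\mathcal W$ satisfy $\int\nabla g\cdot\nabla\zeta=\int\phi\zeta$ for all $\zeta\in\mathcal W$. Green's formula gives $\int_{\partial\Omega}\varphi\,\partial_\nu g=0$ for all $\varphi$. So $g$ has zero Cauchy data on $\partial\Omega$, and by unique continuation $g=0$ outside $\cC_{R'}$. Therefore $\int\phi w=\int\nabla g\cdot\nabla w=0$. Hence $w$ lies in the closure of $\{u_0^\varphi\}$ in $L^2(\cC_r)$.

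\emph{Step 3: conclusion.} By Lemmas \ref{bdd} and \ref{decay},
$$\osc_{\cC_{2K\sqrt\e}}(u_\e^\varphi-w_\e)\le C_r\,\e^{\alpha/2}\|u_\e^\varphi-w_\e\|_{L^2(\cC_r)} .$$
Along the subsequence, the last norm tends to $\|u_0^\varphi-w\|_{L^2(\cC_r)}$. By Step 2, we can choose $\varphi$ to make this as small as we wish. Then $u_\e^\varphi$ satisfies \eqref{lower} with $c/2$ in place of $c$. The path argument gives $\|\nabla u_\e^\varphi\|_{L^\infty}\ge c'\e^{(\alpha-1)/2}$ along the subsequence. Since the original sequence was arbitrary, $\liminf_{\e\to0^+}\e^{(1-\alpha)/2}G(\e)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
By the maximum principle, $|u|\le\|\varphi\|_{L^\infty}$. Standard estimates bound $\nabla u$ near $\partial\Omega$ and on compact subsets of $U_0$.

If $\min_if_i(X_0)=0$ and $X_0$ is not a contact point, then all the $f_i$ that vanish at $X_0$ increase linearly in some common direction $e$. Theorem \ref{T1}, with $P=X_0+te$, $r=4t$ and $t$ small but fixed, bounds $\nabla u$ near $X_0$ uniformly in $\e$.

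Near a nondegenerate contact point with $k=0$, the set $U_\e$ is an isolated pocket, where $u=0$. Near one with $k\ge1$, we have $\rho\ge c(\sqrt\e+|x|)$, so Theorem \ref{T2}(a) applies with $\eta=0$. Compactness gives the upper bound. The lower bound is Theorem \ref{T2}(c), and it is trivial when $\theta=0$.
\end{proof}

\section{Proof of Theorem \ref{T4}}

As in the last proof, only neighborhoods of points of $\cK$ matter, and we may assume $|u|\le1$. Since $h\ge0$, we have $|\nabla h|^2\le Ch$ near each contact point. Thus
$$\sqrt\e\le\sqrt H\le\rho\le C\sqrt H .$$
Lemma \ref{lip} now gives $G(\e)\le C\e^{-1/2}$. Part (b) and the first assertion of (a) follow from Theorem \ref{T2} and the compactness of $\cK$.

We record a consequence of Lemmas \ref{lip} and \ref{hol}(i). If $\nabla^2h\le\kappa I$ on $B_s(z)$, we apply the latter lemma at $(z,0)$ with $R=\min\{s,\sqrt{H(z)/\kappa}\}$. At points above $z$, this gives
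\begin{equation}\label{flat}
|\nabla u|\le C\rho^{-1}\big(\kappa^{\beta_0/2}+(\rho/s)^{\beta_0}\big),
\end{equation}
where $\rho=\rho(z)$ and $C$ is independent of $\kappa$ and $s$.

\begin{proof}[Proof of the second assertion of \emph{(a)}]
Near a point with $\mu_2>0$, Theorem \ref{T2}(a) gives $|\nabla u|=o(\e^{-1/2})$. Near a point with $\mu_1=0$, estimate \eqref{flat} holds with $\kappa$ arbitrarily small, on a neighborhood and with a radius $s$ that depend on $\kappa$. On that neighborhood,
$$\limsup_{\e\to0^+}\ \e^{1/2}\sup|\nabla u|\le C\kappa^{\beta_0/2}.$$
Compactness of $\cK$ gives $G(\e)=o(\e^{-1/2})$.
\end{proof}

\begin{proof}[Proof of \emph{(c)}]
Suppose that $\mu_2\ge c\mu_1$ on $\cK$, and work in the coordinates at one contact point. The zeros of $h$ are the nearby contact points. At such a zero, $\nabla^2h$ agrees with the relative curvature form up to a positive factor and a linear change of variables close to an isometry. So its two largest eigenvalues $\mu\ge\mu'$ satisfy $\mu'\ge c'\mu$, with a uniform $c'\in(0,1]$.

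The function $h$ is analytic. By the \L ojasiewicz inequality \cite{BM}, there is $\vartheta\in(0,\frac12]$ such that $\dist(z,\{h=0\})\le Ch(z)^\vartheta$ near $0$. Put $\rho=\rho(z)$ and $s=\rho^\vartheta$. For small $\rho$, there is a zero $z_0$ of $h$ within distance $s$ of $z$, and
$$|\nabla^2h-\nabla^2h(z_0)|\le C_1s\qquad\text{on }B_s(z).$$
Let $\mu$ be the largest eigenvalue of $\nabla^2h(z_0)$. There are two cases.

If $c'\mu\ge2C_1s$, then on $B_s(z)$ we have $\nabla^2h\le2\mu I$. Moreover, $\nabla^2h\ge\frac12c'\mu I$ on the plane spanned by the two leading eigenvectors at $z_0$. Lemmas \ref{hol}(ii) and \ref{lip} give $|\nabla u|\le C\rho^{-1}(\rho/s)^{\beta_0}$ above $z$.

Otherwise, $\nabla^2h\le CsI$ on $B_s(z)$, and \eqref{flat} applies with $\kappa=Cs$.

In both cases $|\nabla u|\le C\rho^{-1+\beta'}$, with some $\beta'\in(0,1)$ independent of $z$ and $\e$. Since $\rho\ge\sqrt\e$, this proves \eqref{LY}.

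Conversely, suppose that no such $c$ exists. Then, for every small $t>0$, there is a contact point with $\mu_1>0$ and $\mu_2\le t^2\mu_1$. If $\mu_2=0$ there, then $\alpha=0$. Otherwise, normalize $Q$ so that $\xi_1^2\le Q(\xi)\le\xi_1^2+t^2$ on the sphere, and test \eqref{alpha} with the odd function
$$Y(\xi)=\max\{-1,\min\{1,\xi_1/t\}\}.$$
This gives $\alpha\le\lambda\le C(n)t$. By Theorem \ref{T2}(c), the estimate \eqref{LY} fails for every $\beta>0$.
\end{proof}

\section{Gradient estimates for randomly placed balls}

In this section we prove Theorem \ref{T5}. Both halves of the proof bound $\cG$, or its integral, by explicit functions of $Z$. Probabilities are estimated by the Mecke formula \cite{LP}: the expected number of tuples of distinct points of $Z$ in a given set is a constant times the volume of that set.

\begin{proof}[Proof that $\E\,\cG(0)^q<\infty$ for $q<7$]
Suppose $0\in U$. Then $b_z:=\frac12(|z|^2-1)>0$ for all $z\in Z$. In $B_{1/4}$ we have $U=\{F>0\}$, where
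$$F(X)=\tfrac12|X|^2+\min_{z\in Z\cap B_2}(b_z-z\cdot X).$$
If $Z\cap B_2$ is empty, then $\cG(0)\le C$.

For dyadic $r$ below a small constant $r_0$, let $E_r$ be the event that $0\in U$ and $F<r^2$ on $\overline B_{r/4}$. If $0\in U$ and $E_{r/2}$ fails, then Theorem \ref{T1} gives
\begin{equation}\label{rand}
|\nabla u(0)|\le Cr^{-1}\osc_{U\cap B_r}u .
\end{equation}
The event $E_r$ fails for small $r$, because $F(0)>0$. So it suffices to sum the contributions of the events $E_r\setminus E_{r/2}$.

On $E_r$, the minimax theorem gives convex weights $t_i$ and points $z_i\in Z\cap B_2$ with
$$\sum t_ib_{z_i}\le r^2,\qquad\Big|\sum t_iz_i\Big|\le4r .$$
Minimizing the first sum while keeping $\sum t_iz_i$ fixed, we can assume that there are at most four weights, $t_1\ge t_2\ge t_3\ge t_4\ge0$. Since $1<|z_i|<2$, we have $t_2\ge c$. Thus $z_1$ and $z_2$ lie in a shell of thickness $Cr^2$ around the unit sphere. For $i=3,4$, the point $z_i$ lies in a shell of thickness $Cr^2/t_i$.

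Suppose first that $t_3\in(\ell,2\ell]$ for some dyadic $\ell\ge r$. The direction of $z_2$ is within $C\ell$ of that of $-z_1$. It is also within $C(t_4+r)$ of a fixed plane containing $0$, $z_1$ and $z_3$. If $t_4\le r$, the probability of such a configuration is at most
$$Cr^4\cdot\frac{r^2}\ell\cdot\ell r=Cr^7.$$
If $t_4\in(\ell',2\ell']$ with $\ell'\ge r$ dyadic, it is at most
$$Cr^4\cdot\frac{r^2}{\ell}\cdot\frac{r^2}{\ell'}\cdot\ell\ell'=Cr^8 .$$
Summing over $\ell$ and $\ell'$ and using \eqref{rand}, these cases contribute at most $Cr^{7-q}\log(1/r)$.

In the remaining case, $t_3\le r$, and so $|z_1+z_2|\le Cr$. The expected number of such pairs is at most $Cr^6$. For such a pair, $|z_1-z_2|=2+2\e$ with $|\e|\le Cr^2$, and the midpoint is within $Cr$ of the origin. The two balls are therefore described by a simple contact with
$$j=1,\qquad h=1-\sqrt{1-|x|^2},\qquad\alpha=\sqrt2-1.$$
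The origin lies above a point $z$ with $|z|\le\rho(z)\le Cr$. Let $S>0$ be the smaller of a fixed small constant and the distance from the origin to the other balls. Lemma \ref{decay} and \eqref{rand} give
$$\cG(0)\le Cr^{-1}\min\{1,(r/S)^\alpha\}.$$

By the Mecke formula, the other centers may be treated as an independent copy of $Z$, for which $\mathbb P(0<S\le s)\le Cs$. If $\alpha q>1$, it follows that
$$\E\big[\min\{1,(r/S)^{\alpha q}\};\,S>0\big]\le Cr.$$
So this case contributes at most $Cr^{7-q}$. The sum over dyadic $r$ converges for $\sqrt2+1<q<7$. Smaller $q$ follow from H\"older's inequality.
\end{proof}

\begin{proof}[Proof that $\E\,\cG(0)^7=\infty$]
By stationarity, it suffices to show that $\E\int_{B_1}\cG^7=\infty$. Fix an equilateral triangle inscribed in a unit circle centered at $0$. With positive probability, $Z\cap B_3$ consists of three points, one in a small fixed ball around each vertex. Let $1+\e$ be their circumradius. On this event, $\mathbb P(s<\e<2s)\ge cs$ for small $s>0$.

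Let $\e>0$ be small. Use coordinates centered at the circumcenter, with the three points in $\{X_3=0\}$. For $|s|\le1/3$, the three balls meet the plane $\{X_3=s\}$ in pairwise overlapping disks. These disks enclose a curvilinear triangle, which lies between the concentric disks of radii $a(s)$ and $Ca(s)$. Here
$$a(s)=1+\e-\sqrt{1-s^2}$$
is comparable to $\e+s^2$. The triangles form a channel $V$ that contains $U\cap B_{1/3}$.

Let $u$ solve the insulated problem in $V$, with $u=\pm1$ on $\{X_3=\pm1/3\}$. Apply the Cauchy--Schwarz inequality along the curves $s\mapsto(a(s)\xi,s)$, and integrate over $|\xi|<1$. This gives
$$\int_V|\nabla u|^2\ge c\Big(\int_{-1/3}^{1/3}a(s)^{-2}ds\Big)^{-1}\ge c\e^{3/2},$$
which is the throat conductance used in \cite{HFS}.

Put $V'=V\cap\{|X_3|<\sqrt\e\}$ and $\zeta=\max\{-1,\min\{1,X_3/\sqrt\e\}\}$. Testing the equation with $u-\zeta$ gives
$$\int_V|\nabla u|^2\le\e^{-1/2}\int_{V'}|\nabla u|.$$
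Hence $\int_{V'}|\nabla u|\ge c\e^2$. We also have $|V'|\le C\e^{5/2}$, and $\cG\ge|\nabla u|$ on $V'$. By H\"older's inequality,
$$\int_{V'}\cG^7\ge|V'|^{-6}\Big(\int_{V'}|\nabla u|\Big)^7\ge c\e^{-1}.$$
Each small dyadic range of $\e$ therefore contributes a fixed positive amount to the expectation, which is infinite.
\end{proof}

\end{document}
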